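\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Critical Einstein-Gauss-Bonnet Gravity: Density of Exact Solutions}

\vspace{30pt}
\underline{ABSTRACT}
\end{center}

Einstein-Gauss-Bonnet gravity has a critical point at which its two (A)dS vacua merge and every metric perturbation solves the linearized equations. We prove a fully nonlinear counterpart of this fact. In any dimension $D\ge5$, every metric that can be deformed to the vacuum is a uniform limit of smooth exact solutions without matter. This includes every Lorentzian metric on $\mathbb R^D$, with no assumption of symmetry or smallness. For a deformation with compact support, the solutions coincide with the vacuum outside a compact region, have the same action as the vacuum, and converge in every H\"older norm of exponent below $1/2$. The result holds at every degenerate vacuum of every Lovelock gravity, and its compactly supported version fails at every non-degenerate one. It therefore characterizes the vacua that have no graviton.

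\tableofcontents

\section{Introduction}

Lovelock gravities \cite{Lovelock} extend Einstein gravity by higher powers of the curvature while keeping the field equations of second order. The simplest is Einstein-Gauss-Bonnet (EGB) gravity, which typically has two maximally symmetric vacua \cite{BD}. The couplings can be tuned so that several vacua coincide \cite{CTZ}. Fan, Chen and L\"u \cite{FCL} studied this critical point of the EGB theory, where the linearized equations are empty, and described it as gravity without graviton. They derived the equations at quadratic order, classified the static solutions with maximally symmetric sections, and left the physical meaning of the missing kinetic term open.

Some of the linear freedom is known to survive nonlinearly. There are spherically symmetric solutions in which $g_{tt}$ is an arbitrary function of $t$ and $r$ \cite{CD,Zegers,MWR}; see \cite{BHMM} for a recent discussion. Undetermined functions also occur in static solutions with more general sections \cite{DOT}, in wave solutions \cite{GD,Ortaggio}, and in products with flat directions \cite{CDM}. In these families certain components of the metric are free, while the others are fixed by an ansatz. They do not tell us how much the field equations restrict a general geometry.

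In this paper we show that, apart from a topological condition, the critical equations place no restriction on the metric that can be seen at finite accuracy. Every metric in the deformation class of the vacuum is a uniform limit of smooth exact solutions. This is very different from Einstein gravity. There, high-frequency limits of vacuum solutions are the subject of Burnett's conjecture, according to which the effective matter is a gas of massless particles \cite{Burnett,HL}. Even for limits that are only locally uniform, the strong energy condition survives under the hypotheses of \cite{MRS}. Approximation theorems of our kind are known for curvature inequalities and for the single equation of prescribed scalar curvature \cite{Lohkamp,Wan}. Here we solve the complete system of field equations.

In section 2, we expand the Lovelock equations exactly about a vacuum and describe the local solutions that serve as building blocks. In section 3, we prove the density theorem and work out its consequences. The proof adapts two ideas from geometry. One is the wiggling of hypersurfaces in the holonomic approximation theorem of Eliashberg and Mishachev \cite{EM}, which is closely related to convex integration \cite{Gromov,MT}. The other is the approximation of a flow by a succession of special flows, as in Anders\'en-Lempert theory \cite{AL}. We derive the versions that we need. In section 4, we show that density fails away from the critical point, and that the critical EGB equations do survive a stronger form of convergence. Section 5 contains our conclusions.

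\section{Einstein-Gauss-Bonnet and Lovelock gravities}

We consider Lovelock gravity in $D\ge5$ dimensions, without matter or torsion. The Lagrangian is
\be
{\cal L}=\kappa\sqrt{|g|}\sum_{0\le 2k<D}\frac{a_k}{2^k}\,
\delta^{\mu_1\cdots\mu_{2k}}_{\nu_1\cdots\nu_{2k}}
R^{\nu_1\nu_2}{}_{\mu_1\mu_2}\cdots R^{\nu_{2k-1}\nu_{2k}}{}_{\mu_{2k-1}\mu_{2k}}\,,
\ee
where the generalized Kronecker symbol is the determinant of ordinary ones. The field equations are $E^\mu{}_\nu\equiv\sum_k a_k\,G_{(k)}[R]^\mu{}_\nu=0$, with
\be
G_{(k)}[R]^\mu{}_\nu=-\frac1{2^{k+1}}\,
\delta^{\mu\mu_1\cdots\mu_{2k}}_{\nu\nu_1\cdots\nu_{2k}}
R^{\nu_1\nu_2}{}_{\mu_1\mu_2}\cdots R^{\nu_{2k-1}\nu_{2k}}{}_{\mu_{2k-1}\mu_{2k}}\,.\label{Gk}
\ee
The EGB theory has $(a_0,a_1,a_2)=(-2\Lambda_0,1,\gamma)$ and no further terms.

\subsection{Critical point}

For a constant $K$, define
\be
F^{\mu\nu}{}_{\rho\sigma}=R^{\mu\nu}{}_{\rho\sigma}-K\delta^{\mu\nu}_{\rho\sigma}\,,\qquad
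P(K)=\sum_k\frac{(D-3)!}{(D-2k-1)!}\,a_kK^k\,.
\ee
Contracting a Kronecker symbol of rank $p+2$ with one of rank two gives $2(D-p)(D-p-1)$ times the symbol of rank $p$. The binomial expansion of (\ref{Gk}) therefore yields the exact identity
\be
E^\mu{}_\nu=\sum_{0\le 2j<D}\frac{(D-2j-1)!}{(D-3)!\,j!}\,P^{(j)}(K)\,G_{(j)}[F]^\mu{}_\nu\,.\label{expand}
\ee
A metric of constant curvature $K$ is a solution when $P(K)=0$. Its linearized equations are those of Einstein gravity with the coupling $\kappa_{\rm eff}=\kappa P'(K)$. We call the vacuum \emph{critical} when
\be
P(K)=0=P'(K)\,.\label{crit}
\ee
For the EGB theory this means
\be
1+\frac{8(D-3)(D-4)}{(D-1)(D-2)}\,\gamma\Lambda_0=0\,,\qquad K=-\frac1{2(D-3)(D-4)\gamma}\,,
\ee
which is the critical point of \cite{FCL}. The field equations then reduce to $G_{(2)}[F]=0$. The condition (\ref{crit}) also covers all the unique-vacuum theories of order $k\ge2$ in \cite{CTZ}, as well as the flat vacuum of pure Lovelock gravity of order $k\ge2$.

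\subsection{Solutions with a free lapse}

We say that a smooth metric has a \emph{free lapse} if every point has local coordinates $(t,y^i)$ in which
\be
ds^2={\cal N}(t,y)\,dt^2+\sigma_{ij}(y)\,dy^idy^j\,,\label{lapse}
\ee
where $\sigma$ has constant curvature $K$ and ${\cal N}$ is any nowhere vanishing function.

The hypersurfaces of constant $t$ have zero extrinsic curvature. The Gauss and Codazzi equations give
\be
F^{ij}{}_{kl}=0\,,\qquad F^{ti}{}_{jk}=0\,,\qquad F^{jk}{}_{ti}=0\,.
\ee
Every non-zero component of $F$ thus carries both an upper and a lower index $t$. Antisymmetrizing over the indices of two such factors gives zero, so $G_{(j)}[F]=0$ for all $j\ge2$. It follows from (\ref{expand}) that \emph{at a critical point, every free-lapse metric is an exact solution}.

The local form (\ref{lapse}) is an elementary extension of the solutions of \cite{CD,Zegers} and of the type-2 solutions of \cite{FCL}. What matters for us is that the coordinate $t$ need only exist locally. Where $F$ vanishes on an open set, there are many choices of $t$, and one may pass from one choice to another.

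\section{Density of solutions at the critical point}

In this section $M$ is a connected $D$-manifold without boundary, and $\bar g$ is a metric of constant curvature $K$ on it. It need not be complete, and its signature is arbitrary. All metrics are smooth and non-degenerate. We call $g$ a \emph{deformation} of $\bar g$ if the two are joined by a smooth path of metrics. The deformation is \emph{supported} in a closed set $C$ if the whole path equals $\bar g$ outside $C$. Norms and distances refer to a fixed auxiliary Riemannian metric, and $\|\cdot\|_\alpha$ is the H\"older norm $C^{0,\alpha}$.

\begin{theorem}\label{main}
Let $K$ satisfy (\ref{crit}), and let $g$ be any deformation of $\bar g$.
\begin{itemize}
\item[(a)] Suppose that the deformation is supported in a compact set $C$. For every open $U\supset C$, every $0<\alpha<\frac12$ and every $\epsilon>0$, there is a smooth exact solution $\hat g$ with $\|\hat g-g\|_\alpha<\epsilon$. It is joined to $\bar g$ by a piecewise smooth path of exact solutions, all equal to $\bar g$ outside one compact subset of $U$.
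\item[(b)] Without any assumption on the support, for every positive continuous function $\epsilon(x)$ there is a smooth exact solution $\hat g$ with $|\hat g-g|<\epsilon(x)$ throughout $M$.
\end{itemize}
All these solutions have a free lapse.
\end{theorem}

The proof passes through an intermediate class of metrics. Let $\bar g_s$ be a smooth one-parameter family of metrics of constant curvature $K$, and let $\chi$ be a smooth function on $M$. We define the \emph{sliced metric}
\be
(\bar g_\chi)_{\mu\nu}(x)=(\bar g_s)_{\mu\nu}(x)\Big|_{s=\chi(x)}\,.\label{sliced}
\ee
Usually $\bar g_s=\psi_s^*\bar g$ for a family of diffeomorphisms $\psi_s$, where $\psi_0$ need not be the identity. The pullback is computed at fixed $s$, and only afterwards is $s$ set equal to $\chi(x)$. Hence $\bar g_\chi$ is in general not of constant curvature. We first approximate $g$ by sliced metrics, and then sliced metrics by solutions.

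We shall repeatedly use the interpolation inequality
\be
\|T\|_\alpha\le {\rm const}\,\|T\|_{C^0}^{1-\alpha}\,\|T\|_{C^1}^{\alpha}\label{interp}
\ee
for tensors supported in a fixed compact set. In particular, uniform convergence with bounded first derivatives implies convergence in $C^{0,\alpha}$ for all $\alpha<1$.

\subsection{Approximation by sliced metrics}

\begin{lemma}\label{wiggle}
Let $g,C,U,\alpha,\epsilon$ be as in Theorem \ref{main}(a), and let $\chi_0$ be any smooth function. There are a smooth function $\chi$ and a smooth family of diffeomorphisms $\psi_s$, $s\in\mathbb R$, such that for $\bar g_s=\psi_s^*\bar g$,
\be
\|\bar g_\chi-g\|_\alpha<\epsilon\,,\qquad |\chi-\chi_0|<\epsilon\,,\qquad {\rm dist}(\psi_s(x),x)<\epsilon\,.
\ee
Outside a compact subset of $U$ we have $\chi=\chi_0$ and $\psi_s={\rm id}$. Moreover $\psi_0$ is isotopic to the identity through diffeomorphisms supported in that subset.
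\end{lemma}

To prove this, write $(h\cdot A)(v,w)=h(Av,Aw)$ for a symmetric tensor $h$ and a field of linear maps $A$. Then $(h\cdot A)\cdot A'=h\cdot(AA')$. We call $A$ \emph{elementary} if
\be
A=1+a\otimes du\,,
\ee
where $u$ is one of the coordinates of a coordinate ball in $U$, and $a$ is a vector field with compact support in that ball and Euclidean length at most $1/20$. We claim that
\be
g=\bar g\cdot(A_1A_2\cdots A_m)\label{factor}
\ee
for finitely many elementary $A_j$.

By subdividing the path from $\bar g$ to $g$, it suffices to relate two metrics $g',g''$ on the path that are as close as we wish. The power series $A=(g'^{-1}g'')^{1/2}$ is $g'$-self-adjoint, so $g''=g'\cdot A$. It is close to $1$, and equals $1$ outside $C$. Fix a finite partition of unity $\rho_l$ on $C$, supported in coordinate balls in $U$. Then $A=\prod_l\exp(\rho_l\log A)$, so we may assume that $A-1$ is supported in one ball. Let $A^{(k)}$ be the matrix whose first $k$ columns are those of $A$ and whose other columns are those of the identity. Then
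\be
(A^{(k-1)})^{-1}A^{(k)}=1+a_k\otimes dx^k\,,\qquad a_k=(A^{(k-1)})^{-1}(A-1)\,\partial_k\,,
\ee
with no sum on $k$. These $D$ factors are elementary when $A$ is close enough to $1$, and their product is $A$. This proves (\ref{factor}).

We now show how to absorb one elementary factor. Let $h=\bar g_\chi$ be a sliced metric, and let $A=1+a\otimes du$. Choose a cutoff $\zeta$ with compact support in the coordinate ball, equal to $1$ near the support of $a$. For a large integer $n$, define
\begin{align}
\chi'&=\chi+\frac{\zeta}{n}\sin(n^2u)\,,\qquad\qquad \theta=n\,(\chi'-s)\,,\nonumber\\
\varphi_s(x)&=x+\frac{w}{n^2}\,a(x)\,,\qquad\qquad w=2\cos(n^2u)\sin\theta-\tfrac12\sin(2n^2u)\,.\label{step}
\end{align}
On the support of $a$ we have $d\theta=n\,d\chi+n^2\cos(n^2u)\,du$ at fixed $s$. Hence
\begin{align}
d\varphi_s&=1+c\;a\otimes du+\frac2n\cos(n^2u)\cos\theta\;a\otimes d\chi+\frac{w}{n^2}\,da\,,\nonumber\\
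c&=2\cos^2(n^2u)\cos\theta-\cos(2n^2u)-2\sin(n^2u)\sin\theta\,.
\end{align}
Since $|c|\le5$, we have $|d\varphi_s-1|\le\frac12$ for large $n$, uniformly in $s$. Thus $\varphi_s$ is a diffeomorphism that equals the identity outside the support of $a$. The same holds for $x+\lambda(\varphi_s(x)-x)$ with $0\le\lambda\le1$, which provides an isotopy to the identity.

At $s=\chi'(x)$ we have $\theta=0$, and therefore $c=1$ exactly. This gives
\begin{align}
\varphi_s\big|_{s=\chi'}&=x-\frac{\sin(2n^2u)}{2n^2}\,a\,,\nonumber\\
d\varphi_s\big|_{s=\chi'}&=A+\frac2n\cos(n^2u)\,a\otimes d\chi-\frac{\sin(2n^2u)}{2n^2}\,da\,.\label{diag}
\end{align}
Let $h'$ be the sliced metric built from the family $\varphi_s^*\bar g_s$ and the function $\chi'$, namely
\be
h'(x)=\Big[\bar g_s\big(\varphi_s(x)\big)\cdot d\varphi_s(x)\Big]_{s=\chi'(x)}\,.
\ee
It is a smooth, $n$-independent function of $\chi'$ and of the two quantities (\ref{diag}). These differ from $\chi$, $x$ and $A$ by terms of order $1/n$, whose first derivatives are at most of order $n$. It follows from (\ref{interp}) that
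\be
\|h'-h\cdot A\|_\alpha=O(n^{2\alpha-1})\,,\qquad |\chi'-\chi|=O(n^{-1})\,,\qquad |\varphi_s(x)-x|=O(n^{-2})\,.\label{steperror}
\ee
All three tend to zero, since $\alpha<\frac12$.

We start from the constant family $\bar g_s=\bar g$ and the function $\chi_0$, for which the sliced metric is $h_0=\bar g$. We apply the step to $A_1,\dots,A_m$ in turn, each time replacing $\psi_s$ by $\psi_s\circ\varphi_s$. The successive sliced metrics $h_j$ satisfy
\be
h_m-g=\sum_{j=1}^m\,(h_j-h_{j-1}\cdot A_j)\cdot(A_{j+1}\cdots A_m)\,.\label{telescope}
\ee
The $A_j$ are fixed in advance, and the integer $n$ of step $j$ is chosen after the earlier steps are complete. By (\ref{steperror}), each term can be made as small as we wish, and so can the changes in $\chi$ and the displacements. This proves Lemma \ref{wiggle}.

\subsection{Flows that change only the lapse}

Every point of $(M,\bar g)$ is the centre of a system of Beltrami coordinates, in which
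\be
\bar g_{\mu\nu}=\Omega\,\eta_{\mu\nu}-K\Omega^2x_\mu x_\nu\,,\qquad
\bar\Gamma^\lambda_{\mu\nu}=-K\Omega\,(x_\mu\delta^\lambda_\nu+x_\nu\delta^\lambda_\mu)\,,\qquad
\Omega=\frac1{1+Kx_\mu x^\mu}\,.
\ee
Here $\eta$ is the flat metric of the same signature, and $x_\mu=\eta_{\mu\nu}x^\nu$. For any one-form $v$ one finds
\be
\bar\nabla_{(\mu}\big(\Omega\,v_{\nu)}\big)=\Omega\,\partial_{(\mu}v_{\nu)}\,,\label{projective}
\ee
which is the classical projective invariance of the Killing equation.

Fix a closed ball ${\cal P}$ of non-null covectors, with non-empty interior. In Lorentzian signature they may be taken timelike. In some fixed unit of length, consider the functions
\be
u=\frac{p_\mu x^\mu}{\ell}\,,\qquad p\in{\cal P}\,,\qquad \ell\in\{1,\ 1\pm x^1,\ \dots,\ 1\pm x^D\}\,.
\ee
At the origin $du=p$. By compactness there is an $r_0>0$ such that $\Omega>0$, $\ell>0$ and $du$ is non-null on the coordinate ball $|x|<r_0$, for all these choices. We call an open subset of $M$ a \emph{small ball} if it is isometric to a Beltrami ball $|x|<r$ with $r\le r_0$.

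On a small ball, the one-form
\be
\xi=\Omega\,\ell^2du=\Omega\,\big(\ell\,d(p_\mu x^\mu)-p_\mu x^\mu\,d\ell\big)
\ee
is Killing by (\ref{projective}). It is also non-null and hypersurface orthogonal. Near any point there are therefore static coordinates, in which the Killing vector is $\partial_t$, the function $u$ depends only on $t$, and
\be
\bar g=\bar{\cal N}(y)\,dt^2+\sigma_{ij}(y)\,dy^idy^j\,.
\ee
By the Gauss equation, $\sigma$ has constant curvature $K$. In particular, every metric of constant curvature $K$ has a free lapse.

We call $X^\mu=f(u)\,\xi^\mu$, with $f$ a polynomial, a \emph{lapse field}. Its local flow $\Phi_\tau$ has the form $(t,y)\mapsto(T_\tau(t),y)$, so that
\be
\Phi_\tau^*\bar g=\bar{\cal N}(y)\,T_\tau'(t)^2\,dt^2+\sigma_{ij}(y)\,dy^idy^j\,.\label{lapseflow}
\ee
This expression keeps the form (\ref{lapse}) when $\tau$ is replaced by an arbitrary function of $(t,y)$.

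\begin{lemma}\label{span}
On any compact subset of a small ball, every smooth vector field is a $C^2$ limit of finite linear combinations of lapse fields.
\end{lemma}

To see this, lower the index and divide by $\Omega$. We must show that the closed linear span ${\cal V}$ of the one-forms $\ell^2d(u^k)$ contains all one-forms. For fixed $\ell$, the functions $z^\mu=x^\mu/\ell$ are coordinates on the ball, and $u=p_\mu z^\mu$. The powers $(p_\mu z^\mu)^k$ with $p\in{\cal P}$ span all homogeneous polynomials of degree $k$ in $z$. Indeed, a linear functional that annihilates them defines a polynomial in $p$ which vanishes on an open set, and so is zero.

Polynomials approximate smooth functions together with their derivatives. Hence $\ell^2dH\in{\cal V}$ for every smooth function $H$. Taking $\ell=1$ gives $dH\in{\cal V}$, and subtracting the cases $\ell=1\pm x^\mu$ gives $x^\mu dH\in{\cal V}$. Finally
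\be
H\,dx^\mu=d(Hx^\mu)-x^\mu dH\in{\cal V}\,,
\ee
which proves Lemma \ref{span}.

\subsection{From sliced metrics to exact solutions}

\begin{lemma}\label{exact}
Let $\psi_s$ be a smooth family of diffeomorphisms of a small ball $B$, and let $\bar g_s=\psi_s^*\bar g$. Suppose that $\psi_s={\rm id}$ and $\chi=0$ outside a compact set $C\subset B$. Then for every $\alpha<1$, the metric $\bar g_\chi$ is a $C^{0,\alpha}$ limit of free-lapse metrics. Each of them is joined to $\psi_0^*\bar g$ by a smooth path of free-lapse metrics that equal $\bar g$ outside $C$.
\end{lemma}

Choose closed balls $B',B''\subset B$ with $C\subset{\rm int}\,B'$ and $B'\subset{\rm int}\,B''$. Note that $\psi_s(B')=B'$. Let $I$ be a compact interval containing the range of $\chi$, and define the vector field $V_s$ by $\partial_s\psi_s=V_s\circ\psi_s$. We shall modify $V_s$ twice, keeping $\chi$ and the initial map $\psi_0$ fixed. The sliced metric depends on $\psi_s$ and $\partial_x\psi_s$. Its first derivatives,
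\be
\partial_\lambda\bar g_\chi=\big(\partial_\lambda\bar g_s+\partial_\lambda\chi\,\partial_s\bar g_s\big)\big|_{s=\chi}\,,\label{dsliced}
\ee
involve in addition only $\partial_x^2\psi_s$, $V_s$ and $\partial_xV_s$.

First, by Lemma \ref{span} and a partition of unity on $I$, we can approximate $V_s$ in $C^2(B'')$, uniformly in $s\in I$, by a finite sum
\be
V'_s=\sum_{i=1}^N c_i(s)\,X_i\,,
\ee
where the $X_i$ are lapse fields and the $c_i$ are smooth. By continuous dependence for ordinary differential equations, the corresponding maps $\psi'_s:B'\to{\rm int}\,B''$ exist for $s\in I$ and are $C^2$-close to $\psi_s$. The sliced metric thus changes by an arbitrarily small amount in $C^1(B')$. We now fix $V'_s$.

Second, we let the $X_i$ act one at a time. Choose smooth functions $\beta_1,\dots,\beta_N$ of period one and mean one, with pairwise disjoint supports. Define $\psi^{(n)}_s$ on $B'$ by
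\be
\partial_s\psi^{(n)}_s=\sum_i\beta_i(ns)\,c_i(s)\,X_i\circ\psi^{(n)}_s\,,\qquad \psi^{(n)}_0=\psi_0\,.\label{switch}
\ee
The triple $Z=(\psi^{(n)},\partial_x\psi^{(n)},\partial_x^2\psi^{(n)})$ obeys an equation of the same form, with $X_i$ replaced by its prolongation $\tilde X_i$. Let $b_i$ be the periodic function with $b_i'=\beta_i-1$ and $b_i(0)=0$. As long as $Z$ stays in a fixed compact set,
\be
Y=Z-\frac1n\sum_i b_i(ns)\,c_i(s)\,\tilde X_i(Z)\qquad\hbox{satisfies}\qquad
\partial_sY=\sum_i c_i(s)\,\tilde X_i(Y)+O(1/n)\,.
\ee
Gronwall's inequality then shows that, for large $n$, the maps $\psi^{(n)}_s$ exist for all $s\in I$ and differ from $\psi'_s$ by $O(1/n)$ in $C^2(B')$.

Let $g_n$ be the sliced metric built from $\psi^{(n)}_s$ and $\chi$. It converges uniformly to the one built from $\psi'_s$. The vector field in (\ref{switch}) and its $x$-derivatives are bounded independently of $n$, so by (\ref{dsliced}) the first derivatives of $g_n$ are bounded. The convergence therefore holds in $C^{0,\alpha}$. Outside $C$ we have $\chi=0$, and hence $g_n=\psi_0^*\bar g=\bar g$. Thus $g_n$ extends smoothly by $\bar g$ beyond $B'$.

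It remains to check that $g_n$ has a free lapse. Fix a point $x_0$ and put $s_0=\chi(x_0)$. For $s$ near $s_0$, at most one term of (\ref{switch}) is present. Hence near $x_0$,
\be
\psi^{(n)}_s=\Phi_{\tau(s)}\circ\psi^{(n)}_{s_0}\,,\qquad \tau(s_0)=0\,,
\ee
where $\Phi$ is the flow of a single lapse field and $\tau$ is smooth. Pull back the static coordinates $(t,y)$ of that field by the fixed map $\psi^{(n)}_{s_0}$. In these coordinates (\ref{lapseflow}) gives
\be
g_n=\bar{\cal N}(y)\,\big[T'_\tau(t)^2\big]_{\tau=\tau(\chi(t,y))}\,dt^2+\sigma_{ij}(y)\,dy^idy^j\,,
\ee
which is of the form (\ref{lapse}), with no error term. The same argument applies with $\chi$ replaced by $\lambda\chi$ for $0\le\lambda\le1$. This gives the path to $\psi_0^*\bar g$, and proves Lemma \ref{exact}.

\subsection{Deformations with compact support}

We prove Theorem \ref{main}(a) by induction on the number $m$ of small balls needed to cover $C$. The induction runs over all constant curvature backgrounds $\bar g$ at once.

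Suppose first that $C$ lies in one small ball $B$. We apply Lemma \ref{wiggle} in $U\cap B$ with $\chi_0=0$, and then Lemma \ref{exact}. The isotopy of Lemma \ref{wiggle} joins $\bar g$ to $\psi_0^*\bar g$, and Lemma \ref{exact} continues the path to $\hat g$.

Now let $C$ be covered by small balls $B_1,\dots,B_m$ with $m>1$. The idea is to cut the deformation in two along a level set of $\chi$. Choose open sets $W_i$, with compact closure in $B_i$, that still cover $C$, and put $W=W_2\cup\dots\cup W_m$. Let $C^+$ be a compact neighbourhood of $C$ in $U\cap(W_1\cup W)$. The compact sets $C^+\setminus W_1$ and $C^+\setminus W$ are disjoint. We can therefore choose $\chi_0$ equal to $-1$ on the first and to $+1$ on the second. We apply Lemma \ref{wiggle} in the interior of $C^+$, with an accuracy such that
\be
\|\bar g_\chi-g\|_\alpha<\epsilon/4\,,\qquad |\chi-\chi_0|<1\,,\qquad \psi_0(\overline W_i)\subset B_i\,.
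\ee

Let $\omega:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Put
\be
\tilde\chi=\chi\,\omega(\chi/\delta)\,.\label{flatten}
\ee
Then $|\tilde\chi-\chi|\le2\delta$, and $d\tilde\chi$ is bounded on $C^+$ independently of $\delta$. Outside $C^+$ the family $\bar g_s$ does not depend on $s$. By (\ref{interp}), we have $\|\bar g_{\tilde\chi}-\bar g_\chi\|_\alpha<\epsilon/4$ for small $\delta>0$.

The path $\bar g_{\lambda\tilde\chi}$, $0\le\lambda\le1$, exhibits $\bar g_{\tilde\chi}$ as a deformation of the new background $\bar g_0=\psi_0^*\bar g$. It is supported in the union of the two disjoint compact sets
\be
C_1=C^+\cap\{\chi\ge\delta\}\subset W_1\,,\qquad C_2=C^+\cap\{\chi\le-\delta\}\subset W\,.
\ee
Each $\psi_0^{-1}(B_i)$ is a small ball for $\bar g_0$ and contains $W_i$. So $C_1$ is covered by one small ball, and $C_2$ by $m-1$ of them. We apply the induction hypothesis to the two pieces separately, in disjoint neighbourhoods inside $U$ and with accuracy $\epsilon/4$ each. Both solutions equal $\bar g_0$ outside compact subsets of their neighbourhoods, so they combine into one solution $\hat g$. Their paths combine in the same way, and $\bar g_0$ is joined to $\bar g$ by the isotopy. This proves Theorem \ref{main}(a).

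\subsection{General deformations}

For Theorem \ref{main}(b) we may assume that $M$ is not compact. Let $g_\lambda$, $0\le\lambda\le1$, be the path from $\bar g$ to $g$. Take a partition of unity $\rho_1,\rho_2,\dots$, with compact supports in a locally finite family of relatively compact open sets $U_l$. Define $g^{(l)}(x)$ by evaluating $g_\lambda(x)$ at $\lambda=\rho_1(x)+\dots+\rho_l(x)$, with $g^{(0)}=\bar g$. Then $g^{(l-1)}$ and $g^{(l)}$ are joined by a path that is constant outside the support of $\rho_l$. The derivation of (\ref{factor}) did not use constant curvature. Applying it in each $U_l$ gives $g=\bar g\cdot(A_1A_2\cdots)$, where the coordinate balls of the elementary factors form a locally finite family.

Let $\varrho$ be a proper smooth function on $M$, and take $\chi_0=\sin\varrho$. We apply the step (\ref{step}) to $A_1,A_2,\dots$ in turn. Each step changes the family and the function only inside its own ball, so the process terminates near every point. It produces a smooth family $\bar g_s$ of constant curvature $K$ and a smooth function $\chi$. At step $j$, we choose $n$ so that $\chi$ changes by less than $2^{-j}$ and the $j$th term of (\ref{telescope}), now with $m=\infty$, is less than $2^{-j}\epsilon(x)/3$. Then
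\be
|\bar g_\chi-g|<\epsilon(x)/3\,,\qquad |\chi-\sin\varrho|<1\,.
\ee

Define $\tilde\chi$ by (\ref{flatten}), now with a positive smooth function $\delta(x)$ so small that $|\bar g_{\tilde\chi}-\bar g_\chi|<\epsilon(x)/3$. As before, $\bar g_{\tilde\chi}$ is a deformation of $\bar g_0$ supported in $\{|\chi|\ge\delta\}$. This set is the locally finite union of the compact sets
\be
C_j=\big\{(-1)^j\chi\ge\delta\big\}\cap\big\{|\varrho-(j+\tfrac12)\pi|\le\pi\big\}\,,\qquad j\in\mathbb Z\,.
\ee
They are pairwise disjoint, because $(-1)^j\chi<0$ wherever $|\varrho-(j+\frac12)\pi|=\pi$. We apply part (a) to each $C_j$, in pairwise disjoint and locally finite neighbourhoods, with an error below $\epsilon(x)/3$. The resulting solutions combine into $\hat g$. This completes the proof of Theorem \ref{main}.

\subsection{Consequences}

\paragraph{Arbitrary spacetimes.} Any two Lorentzian metrics on $\mathbb R^D$ are deformations of each other. Indeed, $g_{\mu\nu}(\lambda x)$ joins $g$ to a constant matrix, and the constant Lorentzian matrices form a connected set. Since $\mathbb R^D$ is diffeomorphic to a small ball, it carries a metric of curvature $K$. Thus \emph{every Lorentzian metric on $\mathbb R^D$ is a uniform limit of exact solutions of the critical theory}.

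The same holds for every connected non-compact spacetime $(M,g)$ with a global orthonormal frame. Here we use Phillips' theorem \cite{Phillips}: on a connected non-compact manifold $M$, any fibrewise surjective bundle map $TM\to TB$ is homotopic, through such maps, to the differential of a submersion $f:M\to B$. We take $B$ to be a small ball, and map the frame of $M$ to an orthonormal frame at its centre. Pulling back $\bar g$ along the homotopy, which may be taken smooth, joins $g$ to the constant curvature metric $f^*\bar g$. Theorem \ref{main}(b) then applies. Examples include the maximally extended Schwarzschild-Tangherlini metrics, of either sign of the mass, since the sum of $TS^{D-2}$ and a trivial line bundle is trivial.

\paragraph{Perturbation theory.} In the critical EGB theory, a smooth family of solutions $\bar g+\lambda h+\cdots$ must satisfy the quadratic-order equations studied in \cite{FCL}. In our notation they read $G_{(2)}[F^L]=0$, where $F^L$ is the linearization of $F$. These equations disappear if the remainder is measured in $C^{0,\alpha}$ with $\alpha<\frac12$. For every smooth compactly supported $h$ and all small $\lambda\neq0$, Theorem \ref{main}(a) provides exact solutions with
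\be
\|\hat g_\lambda-\bar g-\lambda h\|_\alpha<e^{-1/|\lambda|}\,.
\ee

\paragraph{Causality.} A compact timelike curve of $g$ remains timelike for all uniformly close metrics, and its proper time changes arbitrarily little. The approximation thus has a coordinate-independent meaning. As an example, take any embedded closed curve in global AdS or Minkowski spacetime. Write $\bar g=e-2\,v\otimes v$, with $e$ Riemannian and $v$ of unit $e$-length. Since $S^{D-1}$ is simply connected, we can deform $v$ inside a thin tube so that its $e$-dual vector becomes tangent to the curve. The curve is then timelike. At the critical point it is therefore a closed timelike curve of a smooth exact solution that equals the vacuum outside a slightly larger tube.

\paragraph{Action and charges.} The solutions in Theorem \ref{main}(a) have the same asymptotic charges as the vacuum, since they agree with it outside a compact set. They also have the same action on any compact region containing that set, because the action is constant along a compactly supported path of solutions. In Euclidean signature with $K>0$, all Riemannian metrics on $S^D$ are deformations of the round one. The saddle points with exactly the action of the round sphere are thus uniformly dense among all metrics on $S^D$.

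\section{Limits of the density theorem}

\subsection{Away from the critical point}

We now show that the condition $\kappa_{\rm eff}=0$ is necessary. Let $(M,\bar g)$ be Minkowski spacetime, de Sitter spacetime or the universal cover of AdS, with curvature $K$ and the usual global time $t$.

\begin{theorem}\label{rigid}
Suppose that $P(K)=0$ and $P'(K)\ne0$. Let $g$ be a smooth solution that equals $\bar g$ outside a closed ball, and for which $dt$ is everywhere timelike. Then $g=f^*\bar g$ for a diffeomorphism $f$ that is the identity outside the ball. In particular, the conclusion of Theorem \ref{main}(a) fails.
\end{theorem}

The proof is a standard energy estimate. Since $P'(K)\ne0$, equation (\ref{expand}) expresses $F_{\nu\sigma}=F^\mu{}_{\nu\mu\sigma}$ as a polynomial in $F$ with no constant or linear term. The tensor $F$ is smooth and compactly supported, so $F$ and $\nabla F$ are bounded. Hence $|\nabla_\rho F_{\nu\sigma}|\le{\rm const}\,|F|$. The Bianchi identity and its contraction give
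\be
\nabla_{[\lambda}F_{\mu\nu]\rho\sigma}=0\,,\qquad
\nabla^\mu F_{\mu\nu\rho\sigma}=\nabla_\rho F_{\sigma\nu}-\nabla_\sigma F_{\rho\nu}=O(|F|)\,.\label{maxwell}
\ee
These are Maxwell equations for a two-form that takes values in the last pair of indices. Choose a positive definite inner product $\langle\cdot,\cdot\rangle$ on that pair, and set
\be
T_{\mu\nu}=\langle F_{\mu\lambda},F_\nu{}^\lambda\rangle-\tfrac14g_{\mu\nu}\langle F_{\lambda\rho},F^{\lambda\rho}\rangle\,.
\ee
By (\ref{maxwell}) we have $\nabla^\mu T_{\mu\nu}=O(|F|^2)$, including the terms in which the inner product is differentiated. If $n^\mu$ is the unit normal to the slices of constant $t$, then $T_{\mu\nu}n^\mu n^\nu$ is positive definite in $F$. Its integral ${\cal E}(t)$ over a slice therefore obeys $d{\cal E}/dt\le{\rm const}\,{\cal E}$. Since ${\cal E}$ vanishes at early times, we conclude that $F=0$ everywhere.

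Thus $g$ has constant curvature $K$. As $M$ is simply connected, there is a developing map, that is, a local isometry $f:(M,g)\to(M,\bar g)$. The complement of the ball is connected, so after composing with an isometry we may assume that $f$ is the identity there. Then $f$ is a proper local diffeomorphism. It is therefore a covering map, and hence a diffeomorphism.

In particular, the ball has the same volume for $g$ as for $\bar g$. Now take a non-zero smooth function $\phi\ge0$ supported inside the ball. The deformation $e^{2\phi}\bar g$ gives the ball a larger volume, and $dt$ is timelike for all metrics uniformly close to it on the ball. It cannot be a uniform limit of solutions that equal $\bar g$ outside the ball. This proves Theorem \ref{rigid}.

\subsection{Stronger convergence}

The critical EGB equations do restrict the metric when its derivatives are resolved. We show that \emph{if smooth solutions $g_n$ converge locally in $C^{1,\beta}$, with $\beta>\frac12$, to a smooth metric $g$, then $g$ is a solution}.

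Let $e^a$ be a local orthonormal coframe of $g$. Composing it with $(g^{-1}g_n)^{1/2}$ gives orthonormal coframes of $g_n$ that converge in $C^{1,\beta}$. Their spin connections converge in $C^{0,\beta}$. The equation $G_{(2)}[F]=0$ is equivalent to
\be
\epsilon_{ab_1\cdots b_{D-1}}F^{b_1b_2}\wedge F^{b_3b_4}\wedge e^{b_5}\wedge\dots\wedge e^{b_{D-1}}=0\,,\qquad
F^{ab}=d\omega^{ab}+\omega^a{}_c\wedge\omega^{cb}-Ke^a\wedge e^b\,.
\ee
We multiply by a compactly supported test one-form and integrate. In the term $d\omega\wedge d\omega$ we integrate by parts once. Every term then has the form $\int v$ or $\int v\,\partial\omega$, where $v$ is a polynomial in $e$, $\partial e$ and $\omega$ with smooth compactly supported coefficients.

After inserting a cutoff in $\omega$, we can use $|\int v\,\partial\omega|\le{\rm const}\,\|v\|_{H^{1/2}}\|\omega\|_{H^{1/2}}$. For functions with a fixed compact support, $C^{0,\beta}$ embeds continuously in $H^{1/2}$ when $\beta>\frac12$. Each term therefore converges, and $g$ satisfies the equation.

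\section{Conclusions}

At the critical point of EGB gravity, every perturbation of the vacuum solves the linearized equations. We have shown that every deformation of the vacuum, of any size, is also uniformly close to a smooth solution of the full equations. The solutions consist of thin layers, in each of which only the lapse differs from the vacuum, with a different time direction from one layer to the next. The construction works for every critical Lovelock vacuum. Together, Theorems \ref{main} and \ref{rigid} show that compactly supported solutions are uniformly dense among the deformations in each bounded region exactly when the vacuum has no graviton.

This gives a physical meaning to the missing kinetic term. The critical vacuum can evolve smoothly into an approximation of any compactly supported deformation, including one with closed timelike curves, and then return exactly to itself. The asymptotic charges and the value of the action do not distinguish these histories.

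Two questions are not settled here. The critical EGB equations impose no condition on limits in $C^{0,\alpha}$ for $\alpha<\frac12$, and they pass to limits in $C^{1,\beta}$ for $\beta>\frac12$, but we have not located the transition. In particular, our construction gives no uniform bound on first derivatives, which is assumed in Burnett's conjecture. It would also be interesting to know whether the exterior of the critical black hole, which does not have constant curvature, admits a similar freedom.

\end{document}
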